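# Globally Stable Distributed Resource Allocation in Quantum Networks with Feedback Delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study distributed solutions of the Quantum Network Utility Maximization (QNUM) problem. The QPrimalDual algorithm of Panigrahy et al. has a global stability guarantee that requires concave utilities, continuous time, instantaneous feedback and a routing matrix of full column rank. We first show that this guarantee does not extend to the secret key rate: for every choice of gains, the optimum is an unstable equilibrium on some network. We then introduce QRatio, which uses the same controller placement and needs none of the four assumptions. For a class of utilities that includes secret key rate, negativity and the hashing bound, QRatio converges exponentially to the global optimum from every initial state, on every network, and under time-varying bounded delays. For these three utilities, the only tuning condition is that the gain times the largest age of feedback be at most 1/60. We also bound the time needed to approach the optimal rates, with constants independent of network size, topology and hardware.

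## I. Introduction

A quantum network must decide both how fast to serve each application and how good the delivered entanglement should be. The two decisions are coupled, because a link generates entanglement faster only by lowering its fidelity. Vardoyan and Wehner [2] formalized this trade-off as QNUM, a quantum counterpart of classical network utility maximization [3].

Panigrahy et al. [1] proposed a distributed solution, QPrimalDual, run by controllers at links and end nodes. Their main theorem establishes its global asymptotic stability for concave, separable utilities. Three obstacles separate that theorem from an operating network:

- The secret key rate utility is not concave [2]. For such utilities, [1] gives only a local stability condition.
- Controllers act in discrete time on outdated information. The analysis of both effects is left open in [1].
- The routing matrix loses full column rank as soon as two sessions share a path. This case is also left open.

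Kar and Wehner [4] showed that QNUM with the standard utilities becomes convex after a change of variables, which yields a centralized solution. To our knowledge, no distributed controller has been proved to reach the global optimum for the secret key rate, even without delays.

Our contributions are the following:

- We show that no fixed gains make QPrimalDual stable on all networks with secret key rate utilities (Theorem III.1). The example also shows that the local stability condition in [1] is not sufficient.
- We introduce QRatio and prove that it overcomes all three obstacles at once, with exponential convergence and an explicit gain condition that involves no topology or hardware parameter (Theorem III.2).
- We prove that the mean-square error of the rates falls to $\epsilon$ within $O(\tau M/\epsilon^2)$ slots, on time average. Here $\tau$ bounds the age of feedback and $M$ is the logarithm of the initial mismatch (Theorem III.3).

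Section II gives the model, and Section III the algorithm and theorems. Section IV discusses implementation, Section V covers related work, and Section VI concludes. All proofs are in the Appendix.

## II. Quantum Network Model

We use the model of [1], [2]. There is a finite set $L$ of links and a finite set $\mathcal R$ of sessions. Each session is identified with its path, and every link carries at least one session.

Link $l$ generates Werner states with parameter $w_l$ at rate $d_l(1-w_l)$, where $d_l>0$. Session $r$ receives states at rate $R_r$, with end-to-end (E2E) Werner parameter $W_r=\prod_{l\in r}w_l$ and fidelity $F_r=(3W_r+1)/4$. The problem is

$$
\begin{aligned}
\textbf{QNUM:}\quad \max\ &\sum_r U_r(R_r,W_r)\\
\text{subject to}\ &\sum_{r:l\in r}R_r\le d_l(1-w_l),\quad 0\le w_l\le1, &&\forall l,\\
&\log W_r\ge K_r,\quad R_r\ge0, &&\forall r.
\end{aligned}\tag{1}
$$

Logarithms are natural unless marked. We call $z_r=-\log W_r$ the *noise* of session $r$ and $b_r=-K_r$ its *noise budget*. We take minimum fidelities in $[1/2,1)$, that is, $0<b_r\le\log 3$. Werner states of lower fidelity are not entangled.

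**Utility assumption:** As in [1], utilities are separable. We write them as $U_r=u_r(R_r)-C_r(z_r)$. The functions $u_r$ on $(0,\infty)$ and $C_r$ on $(0,b_r]$ are twice continuously differentiable, with positive first derivatives. For some $\alpha\ge1$ and $\gamma\in(0,1/2]$,

$$
1\le-\frac{R\,u_r''(R)}{u_r'(R)}\le\alpha,\qquad z^{1-2\gamma}C_r'(z)\ \text{ is nondecreasing.}\tag{2}
$$

The first condition admits weighted proportional fairness and its $\alpha$-fair extensions. The second does not require concavity in the Werner parameters.

Let $H$ be the binary entropy in bits, and let $F=(3W+1)/4$. The BB84 secret key fraction, the hashing bound on distillable entanglement and the scaled negativity are

$$
f^{\rm SKR}=1-2H\Big(\frac{1-W}2\Big),\qquad f^{\rm DE}=1-H(F)-(1-F)\log_23,\qquad f^{\rm neg}=3W-1.
$$

**Proposition II.1.** *Let $f$ be any of these functions, let $a_r>0$, and suppose $f(e^{K_r})>0$. Then $U_r=a_r\log(R_rf(W_r))$ satisfies (2) with $\alpha=1$ and $\gamma=1/4$.*

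*Remark 1.* The second condition in (2) is close to necessary for the absence of spurious local optima. Its limit as $\gamma\to0$ says that $zC'(z)$ is nondecreasing. Suppose instead that $C$ is bounded below and $z_1C'(z_1)>a>z_2C'(z_2)$ for some $z_1<z_2$. One session with $u=a\log R$ on $n$ identical links has objective $a\log(1-e^{-z/n})-C(z)$, up to a constant. For large $n$ this decreases at $z_1$ and increases at $z_2$, so it has at least two local maxima.

## III. A Delay-Tolerant Algorithm for Resource Allocation

### A. Distributed solution via ratio feedback

At an optimum, each link uses the highest Werner parameter that supports its load [4]. A link with normalized load $x$ then adds noise $-\log(1-x)$. Feasibility forces $x\le2/3$, so we may continue this function beyond that point:

$$
\phi(x)=\begin{cases}-\log(1-x),&0\le x\le2/3,\\ (\log3)\,(3x/2)^{2/\log3},&x>2/3.\end{cases}
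$$

Each session keeps a rate $R_r>0$ and a fidelity price $p_r>0$. The function $\psi_r(z)=z^{1-\gamma}C_r'(z)$ increases strictly from $0$ by (2). At price $p$, the session's target for $z_r^\gamma$ is

$$
\nu_r(p)=\big[\psi_r^{-1}(\min\{p,\psi_r(b_r)\})\big]^\gamma .
$$

Both feedback loops use the bounded comparison function

$$
\sigma(x,y)=\frac{x-y}{x+2y}\in(-\tfrac12,1),\qquad x,y>0,
$$

which depends only on the ratio $x/y$.

**QRatio update:** In every slot, apply the following rules using the most recently received messages.

I. *Link update:*
$$
x_l=\frac1{d_l}\sum_{r:l\in r}R_r,\qquad w_l=e^{-\phi(x_l)},\qquad \lambda_l=\frac{\phi'(x_l)}{d_l}\sum_{r:l\in r}q_r.\tag{3}
$$

II. *Path feedback and advertised price of noise:*
$$
z_r=-\log\prod_{l\in r}w_l,\qquad \Lambda_r=\sum_{l\in r}\lambda_l,\qquad q_r=p_rz_r^{\gamma-1}.\tag{4}
$$

III. *Session rate update:*
$$
R_r(t+1)=R_r(t)\exp\big[-\kappa\,\sigma\big(\Lambda_r,\,u_r'(R_r(t))\big)\big].\tag{5}
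$$

IV. *Fidelity price update:*
$$
p_r(t+1)=p_r(t)\exp\big[\kappa'\sigma\big(z_r^\gamma,\,\nu_r(p_r(t))\big)\big],\qquad \kappa'=\gamma\kappa/400.\tag{6}
$$

Link controllers execute (3), and session controllers execute (4)–(6). The only gain is $\kappa$. A link needs no knowledge of the utilities.

### B. Stability analysis

We first explain why a new controller is needed. Write $U=\sum_rU_r$. For secret key rate utilities, the differential equations of QPrimalDual [1] have $R_r=1/\sum_{l\in r}\lambda_l$ and

$$
\begin{aligned}
\dot w_l&=k_w\Big(\frac{\partial U}{\partial w_l}-d_l\lambda_l+\sum_{r:l\in r}\frac{\mu_r}{w_l}\Big),\\
\dot\lambda_l&=k_\lambda\Big[\sum_{r:l\in r}R_r-d_l(1-w_l)\Big]^+_{\lambda_l},\qquad
\dot\mu_r=k_\mu\big[K_r-\log W_r\big]^+_{\mu_r}.
\end{aligned}\tag{7}
$$

The brackets denote projections that keep the prices nonnegative.

**Theorem III.1 (Instability of QPrimalDual).** *For any $k_w,k_\lambda,k_\mu>0$, there is a network with utilities $\log(R_rf^{\rm SKR}(W_r))$ and an invertible routing matrix whose global optimum is an unstable equilibrium of (7). At this equilibrium, $\vec\mu^*=0$ and $\partial^2U/\partial w_l^2<0$ for every link.*

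The example meets the condition $\partial^2U/\partial w_l^2<\sum_{r:l\in r}\mu_r^*/w_l^{*2}$ of [1, Theorem III.2]. The proof of that theorem treats the Hessian of $U$ in $\vec w$ as diagonal. In our example, its off-diagonal entries cause the instability.

We now turn to QRatio. An *equilibrium* is a positive state $(\vec R,\vec p)$ at which (3) and (4) give

$$
\Lambda_r=u_r'(R_r),\qquad z_r^\gamma=\nu_r(p_r),\qquad\forall r.\tag{8}
$$

**Bounded delay assumption:** Expand the values $z_r$ and $\Lambda_r$ used in slot $t$ in terms of rates and fidelity prices, by (3) and (4). Every occurrence of a rate or price in this expansion is its value at some slot in $\{t+1-\tau,\dots,t\}$.

Different occurrences may have different ages, and the ages may vary arbitrarily with time. The expansion involves four successive messages. Hence $\tau=4D+1$ suffices if every message in use is at most $D$ slots old.

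An *initial history* consists of positive states at slots $-\tau,\dots,0$, along which $\log R_r$ and $\log p_r$ change by at most $\kappa$ and $\kappa'$ per slot. Any constant positive state qualifies, feasible or not. Since $|\sigma|<1$, a run started with arbitrary positive messages also produces such a history once those messages have expired.

**Theorem III.2 (Global stability under delays).** *Consider any network satisfying the utility and bounded delay assumptions, and let*

$$
0<\kappa\tau\le\frac1{10(\alpha+5)}.\tag{9}
$$

1. *Problem (1) has a unique optimum $(\vec R^*,\vec w^*)$. The equilibria of QRatio form a set $\{\vec R^*\}\times P^*$, where $P^*$ is a nonempty compact polyhedron.*
2. *From every initial history, $(\vec R(t),\vec w(t))\to(\vec R^*,\vec w^*)$, and $\vec p(t)$ converges to some $\vec p^{\,\infty}\in P^*$.*
3. *For each compact set of positive states there is $c>0$, independent of the delay pattern, with the following property. If the initial history lies in that set and within distance $\delta$ of an equilibrium, then*
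$$
\big\|(\vec R(t),\vec p(t))-(\vec R^*,\vec p^{\,\infty})\big\|\le c^{-1}\delta\,e^{-ct},\qquad t\ge0 .
$$

Part 3 does not require $\delta$ to be small, and it implies that every equilibrium is Lyapunov stable. The fidelity constraints may be active, redundant or degenerate. For any mixture of the utilities in Proposition II.1, condition (9) reads $\kappa\tau\le1/60$.

The exponent $c$ depends on the network. The constant in the next theorem does not.

**Theorem III.3 (Convergence time).** *In addition, let $u_r=a_r\log R_r$ and $a=\sum_ra_r$. Start from a constant history in which all ratios $R_r(0)/R_r^*$ and $p_r(0)/p_r^*$ lie in $[e^{-M},1]$, for some $\vec p^{\,*}\in P^*$ and $M\ge1$. Then for every $T\ge1$,*

$$
\frac1T\sum_{t=0}^{T-1}\sum_r\frac{a_r}a\min\Big\{1,\ \log^2\frac{R_r(t)}{R_r^*}\Big\}\le c_\gamma\sqrt{\frac M{\kappa T}},
$$

*where $c_\gamma$ depends only on $\gamma$.*

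Any sufficiently small initial values meet the hypothesis, and an underestimate costs only its logarithm. With $\kappa=1/(60\tau)$, the bound is at most $\epsilon$ after $O(\tau M/\epsilon^2)$ slots.

The proofs rest on two estimates with absolute constants. Lemma 2 bounds the error in the noise signals caused by rates that have not yet adjusted to the prices. Lemma 3 bounds the error caused by delay. Both weight each session by its current spending, which removes the dependence on the network.

## IV. Implementation in Sequential Quantum Networks

QRatio fits the q-datagram architecture used in [1]. The header carries $R_r$ and $q_r$, together with the running sum of $\lambda_l$ and the running product of $w_l$. The acknowledgment returns the last two fields. Each link stores the latest pair $(R_r,q_r)$ from each of its sessions.

Headers carry values rather than increments, so a lost message only increases the age of the stored information. Theorem III.2 therefore covers losses whenever the age bound holds. A session with a very low rate can maintain the bound by sending classical headers alone.

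Links may also retune $w_l$ only once every $T_{\rm outer}$ slots, in the spirit of the bi-level scheme of [1]. This adds fewer than $T_{\rm outer}$ slots to the age of a message. For the standard utilities, convergence is thus guaranteed when

$$
\kappa\le\frac1{240\,(D+T_{\rm outer})}.
$$

## V. Related Work

The closest works are [1] and [4]. We take the model and the controller placement from [1]. The elimination of $\vec w$ and the hidden convexity of QNUM are due to Kar and Wehner [4]. They use logarithmic rates and check their conditions for the secret key fraction and the hashing bound graphically. We use the variables $R_r^\gamma$ and verify (2) analytically. Recent work treats route selection for quantum utilities [5], [6], a question separate from the stability of the feedback loop.

In classical networks, Low and Lapsley [7] proved asynchronous convergence for concave utilities and sufficiently small, network-dependent steps. Paganini, Doyle and Low [8] obtained local stability with network-independent gains. Small multiplicative steps are also used in distributed fair packing [9]. These works assume fixed capacities and linear constraints.

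Several of our tools are known. The delay model is the partial asynchrony of [10]. Adding primal and dual gaps to form a Lyapunov function follows [11], [12]. Deriving linear rates from Hoffman's bound [13] follows [14]. The entropy potential in Appendix E is standard for multiplicative updates [15].

## VI. Conclusion

We gave a distributed controller that reaches the global QNUM optimum for the standard quantum utilities, in discrete time, under delays and for arbitrary routing. We also showed that QPrimalDual cannot offer this guarantee with fixed gains.

Our class does not contain every concave utility allowed in [1]. For example, it excludes rate utilities less concave than the logarithm, and utilities that ignore fidelity. As in the stability analysis of [1], queueing and memory decoherence are not modeled, and constraints may be violated during transients. The numerical constants are conservative, and we report no simulations.

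## Appendix

### A. Verification of the utility assumption

*Proof of Proposition II.1.* The condition on $u_r$ is immediate. With $W=e^{-z}$, we have $C_r'(z)=a_rWf'(W)/f(W)>0$.

Each $f$ is increasing and convex on $[0,1]$, with $f(0)=-1$. Hence $W/f(W)$ increases with $z$ wherever $f>0$. It remains to show that $\sqrt z\,f'(e^{-z})$ is nondecreasing, that is, $zWf''/f'\le1/2$. We use $zW\le W\sinh z=(1-W^2)/2$.

- For negativity, $f''=0$.
- For the secret key fraction, $H(1/9)=\log_29-8/3>1/2$, so $f>0$ forces $W>7/9$. With $\ell=\log\frac{1+W}{1-W}>\log8>2$, we have $f''/f'=2/((1-W^2)\ell)$. Thus $zWf''/f'\le1/\ell<1/2$.
- For the hashing bound, $f<0$ at $F=4/5$, so $W>11/15$. With $\ell=\log\frac{1+3W}{1-W}>\log12$, we have $f''/f'=4/((1+3W)(1-W)\ell)$. Thus
$$
zW\frac{f''}{f'}\le\frac{2(1+W)}{(1+3W)\ell}<\frac{13}{12\log12}<\frac12 .\qquad\blacksquare
$$

### B. Equilibria of QRatio

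The *elasticity* of a positive function $k$ is $xk'(x)/k(x)$. We record three facts.

- The elasticity of $\phi$ is nondecreasing from $1$ to $2/\log3<2$. On $(0,2/3]$ this holds because $\phi$ is a power series with nonnegative coefficients. The derivative $\phi'$ is continuous and piecewise smooth, with elasticity in $[0,2]$.
- By (2), $a_r:=R_ru_r'(R_r)$ is positive and nonincreasing in $R_r$. So $u_r$ tends to $-\infty$ at $0$ and grows at most logarithmically.
- By (2), $C_r$ is bounded below, $\nu_r$ is nondecreasing, $\nu_r(p)/p$ is nonincreasing, and $\nu_r(p)\to0$ as $p\to0$.

From now on, $x_l,z_r,q_r,\lambda_l,\Lambda_r$ denote the undelayed functions of the state given by (3) and (4). Put

$$
\rho_r=R_r^\gamma,\qquad v_r=z_r^\gamma,\qquad g_r=R_r\Lambda_r,\qquad
e_{sr}=\rho_r\frac{\partial v_s}{\partial\rho_r}=z_s^{\gamma-1}R_r\sum_{l\in r\cap s}\frac{\phi'(x_l)}{d_l}.
$$

Here $g_r$ is the spending of session $r$. The definitions and the elasticity bounds give

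$$
e_{sr}\ge0,\qquad \sum_sp_se_{sr}=g_r,\qquad v_s\le\sum_re_{sr}\le2v_s.\tag{10}
$$

In particular, $\sum_sp_sv_s\le\sum_rg_r$.

**Lemma 1.** *Each $v_s$ is convex in $\vec\rho$, and part 1 of Theorem III.2 holds.*

*Proof.* The function $k(y)=\phi(y^{1/\gamma})^\gamma$ has nondecreasing elasticity, at least $1$. Its derivative is the product of this elasticity and $k(y)/y$, so $k$ is convex and increasing. Now $x_l^\gamma$ is a multiple of the $\ell_{1/\gamma}$ norm of $(\rho_r)_{r:l\in r}$, and $v_s$ is the $\ell_{1/\gamma}$ norm of $(k(x_l^\gamma))_{l\in s}$. Hence $v_s$ is convex.

A feasible point of (1) has $1/3\le w_l\le1-x_l$. If $w_l<1-x_l$, raising it strictly improves the objective. Conversely, the inequalities $z_r(\vec R)\le b_r$ imply $x_l\le2/3$, and then $w_l=1-x_l$ is feasible. So (1) is equivalent to

$$
\max_{\vec\rho>0}\ \sum_r\Big[u_r(\rho_r^{1/\gamma})-C_r\big(v_r(\vec\rho)^{1/\gamma}\big)\Big]\quad\text{subject to}\quad v_r(\vec\rho)\le b_r^\gamma .
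$$

The first term has derivative $a_r/(\gamma\rho_r)$, so it is strongly concave on compact sets. The map $v\mapsto C_r(v^{1/\gamma})$ has derivative $\psi_r/\gamma$, so it is convex and increasing. The feasible set is bounded, and the objective tends to $-\infty$ as any rate vanishes. Thus there is a unique optimum.

Small rates are strictly feasible, so the Karush–Kuhn–Tucker conditions are necessary and sufficient. They read

$$
\sum_sp_se_{sr}=a_r,\qquad p_r=\psi_r(z_r)\ \text{ if }z_r<b_r,\qquad p_r\ge\psi_r(b_r)\ \text{ if }z_r=b_r.\tag{11}
$$

Together with feasibility, these are exactly (8). At $\vec R^*$ they are linear in $\vec p$. Their solution set $P^*$ is closed, bounded away from zero, and bounded by (10). ∎

Let $U^*$ be the optimal value, and define

$$
\Gamma_r(p)=\max_{0<z\le b_r}\Big\{\frac{pz^\gamma}\gamma-C_r(z)\Big\},\qquad
\mathcal A(\vec R,\vec p)=\sum_r\Big[u_r(R_r)-\frac{p_rv_r}\gamma+\Gamma_r(p_r)\Big].
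$$

Then $\Gamma_r'=\nu_r/\gamma$, and

$$
R_r\frac{\partial\mathcal A}{\partial R_r}=a_r-g_r,\qquad \frac{\partial\mathcal A}{\partial p_r}=\frac{\nu_r-v_r}\gamma .
$$

For $\vec p>0$, the function $\mathcal A$ is strictly concave in $\vec\rho$. Since $v_r\ge(R_r/d_l)^\gamma$ for $l\in r$, it tends to $-\infty$ as any rate tends to $0$ or $\infty$. It therefore has a unique maximizer $\vec R^\circ(\vec p)$, continuous in $\vec p$. A superscript $\circ$ marks values at this maximizer, so $g_r^\circ=a_r^\circ$.

The dual function $\mathcal D(\vec p)=\mathcal A(\vec R^\circ,\vec p)$ is convex, with $\partial\mathcal D/\partial p_r=(\nu_r-v_r^\circ)/\gamma$ by the envelope theorem. Moreover $\mathcal D(\vec p)\ge\mathcal A(\vec R^*,\vec p)\ge U^*$, with equality on $P^*$.

### C. Instability of QPrimalDual

*Proof of Theorem III.1.* Let $f=f^{\rm SKR}$ and $G=\log f$, defined on $(W_0,1)$, where $W_0>7/9$ is the zero of $f$. The function $(1-y)G'(y)$ tends to $\infty$ at $W_0$ and to $0$ at $1$. Choose $y_0$ at which it equals $1$, and put $q_0=y_0G'(y_0)$.

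By Appendix A, $(1-y_0)f''(y_0)/f'(y_0)<9/16$. Since $G''/G'=f''/f'-G'$,

$$
\frac{y_0G''(y_0)}{G'(y_0)}<-\frac7{16}\cdot\frac{y_0}{1-y_0}<-\frac{49}{32}<-\frac1{\log2}.\tag{12}
$$

Also, as $w\to1$,

$$
(1-w)G'(w)\to0,\qquad(1-w)G''(w)\to1/\log2.\tag{13}
$$

*The network.* Links $1$ and $2$ are in series, with $d_1=d_2=d$ for any fixed $d>0$. Each carries one single-link session. There are also $n$ long sessions, each of which uses links $1$, $2$ and one private link with parameter $\bar d$. The routing matrix is triangular with unit diagonal. Fix all $e^{K_r}$ in $(W_0,y_0)$.

*The equilibrium.* We seek Werner parameters $w$ on the shared links and $y$ on the private links. With $W=w^2y$ and $q=WG'(W)$, we require

$$
\frac{q(1-y)}y=1-\frac2{n^2},\qquad(1-w)\Big(G'(w)+\frac{nq}w\Big)=1+\frac1n.\tag{14}
$$

At $(w,y)=(1,y_0)$, the first left side equals $1$ and has $y$-derivative $-G'(y_0)+(1-y_0)G''(y_0)<0$. So the first equation determines $y$ continuously for $(w,n^{-2})$ near $(1,0)$.

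Set $1-w=c/(nq_0)$. By (13), the second left side tends to $c$, uniformly for $c\in[1/2,2]$. The intermediate value theorem therefore solves (14) for all large $n$, with $y\to y_0$ and $nq(1-w)\to1$.

Define

$$
\lambda=\frac{1+1/n}{d(1-w)},\qquad R=\frac1\lambda,\qquad \bar R=\frac R{n^2},\qquad \bar d=\frac{\bar R}{1-y},\qquad \bar\lambda=\frac q{y\bar d}.
$$

Bars refer to long sessions and private links. These values satisfy

$$
R+n\bar R=d(1-w),\qquad \bar R(2\lambda+\bar\lambda)=1,\qquad d\lambda=G'(w)+nq/w.
$$

They thus form an equilibrium of (7) with $\vec\mu=0$ and slack fidelity constraints. They also satisfy (11) with $p_r=\psi_r(z_r)$, so they give the global optimum.

*Instability.* Near this point, $\vec\mu=0$ is invariant and the remaining equations are smooth. Perturb $(w_1,\lambda_1)$ and $(w_2,\lambda_2)$ by opposite amounts. To first order, the long sessions see no change in $W_r$ or $\Lambda_r$. These perturbations therefore form an invariant plane of the linearization, on which it acts by

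$$
\begin{pmatrix}k_w\beta&-k_wd\\ k_\lambda d&-k_\lambda R^2\end{pmatrix},\qquad
\beta=\frac{\partial^2U}{\partial w_1^2}-\frac{\partial^2U}{\partial w_1\partial w_2}=G''(w)-\frac{nq}{w^2}.
$$

By (13), $(1-w)\beta\to1/\log2-1>0$. Thus $\beta\to\infty$, while $R\to0$. For large $n$ the trace is positive, so an eigenvalue has positive real part and the equilibrium is unstable.

*Diagonal entries.* On a private link, $\partial^2U/\partial w_l^2=w^4G''(W)<0$ for large $n$. On a shared link, (12) and (13) give

$$
(1-w)\frac{\partial^2U}{\partial w_1^2}=(1-w)\Big[G''(w)+\frac{nW^2}{w^2}G''(W)\Big]\to\frac1{\log2}+\frac{y_0G''(y_0)}{G'(y_0)}<0.\qquad\blacksquare
$$

### D. Stability analysis of QRatio

Set $\eta=1/400$ and $h=\kappa\tau\le1/60$. Interpolate $\log R_r$ and $\log p_r$ linearly between slots, and write

$$
\frac d{dt}\log R_r=-\kappa\hat\sigma_r,\qquad\frac d{dt}\log p_r=\gamma\eta\kappa\hat\sigma_r' .
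$$

For $t\ge0$, the hatted quantities are the comparisons used in (5) and (6), and all their data come from $[t-\tau,t]$. For $t<0$, they are defined by the initial history. They always lie in $[-1,1]$.

On $m,\sigma,S,E,N$, a prime marks the fidelity loop. Define

$$
m_r=g_r+2a_r,\quad\sigma_r=\sigma(g_r,a_r),\qquad m_r'=p_r(v_r+2\nu_r),\quad\sigma_r'=\sigma(v_r,\nu_r),
$$

$$
S=\sum_rm_r\sigma_r^2,\quad\hat S=\sum_rm_r\hat\sigma_r^2,\quad E=\sum_rm_r(\hat\sigma_r-\sigma_r)^2,
$$

and likewise $S',\hat S',E'$. Finally, let

$$
\Psi=\hat S+\eta\hat S',\qquad\bar\Psi(t)=\frac1\tau\int_{t-\tau}^t\Psi,\qquad\Phi=S+\eta S'+\Psi,\qquad\Delta(x,y)=\frac{(x-y)^2}{\max\{x,y\}}.
$$

**Lemma 2 (Tracking).** *At every positive state, $\sum_sp_s\Delta(v_s,v_s^\circ)\le24S$.*

*Proof.* Let $\theta_r=1-\min\{\rho_r/\rho_r^\circ,\rho_r^\circ/\rho_r\}$. Put $(A_r,B_r)=(g_r,a_r^\circ)$ if $\rho_r\ge\rho_r^\circ$, and $(A_r,B_r)=(a_r^\circ,g_r)$ otherwise.

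The convex function $\sum_sp_sv_s$ has gradient $(g_r/\rho_r)_r$. Monotonicity of this gradient gives

$$
0\le\sum_r\Big(\frac{g_r}{\rho_r}-\frac{a_r^\circ}{\rho_r^\circ}\Big)(\rho_r-\rho_r^\circ)=\sum_r\Big(A_r\theta_r-\frac{B_r\theta_r}{1-\theta_r}\Big).
$$

Since $\theta/(1-\theta)\ge\theta+\theta^2$,

$$
\sum_rA_r\theta_r^2\le\sum_r(A_r-B_r)(\theta_r+\theta_r^2)\le2\sum_r(A_r-B_r)_+\theta_r .
$$

The Cauchy–Schwarz inequality then yields

$$
\sum_rA_r\theta_r^2\le4\sum_r\frac{(A_r-B_r)_+^2}{A_r}\le4\sum_r\Delta(g_r,a_r)\le12S.\tag{15}
$$

For the middle step, note that $(A-B)_+^2/A$ is nondecreasing in $A$ and nonincreasing in $B$. We have $a_r^\circ\ge a_r$ when $\rho_r\ge\rho_r^\circ$, and $a_r^\circ\le a_r$ otherwise.

If $v_s\ge v_s^\circ$, convexity gives $v_s-v_s^\circ\le\sum_{r:\rho_r\ge\rho_r^\circ}e_{sr}\theta_r$. By Cauchy–Schwarz and (10),

$$
\Delta(v_s,v_s^\circ)\le2\sum_{r:\rho_r\ge\rho_r^\circ}e_{sr}\theta_r^2 .
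$$

If $v_s<v_s^\circ$, the same argument at $\vec\rho^{\,\circ}$ gives $\Delta(v_s,v_s^\circ)\le2\sum_{r:\rho_r<\rho_r^\circ}e_{sr}^\circ\theta_r^2$. Multiply by $p_s$ and sum. By (10), the total is at most $2\sum_rA_r\theta_r^2$, and (15) completes the proof. ∎

To measure delay, let $\delta_r(t)$ and $\varepsilon_r(t)$ be the total variations of $\log R_r$ and $\log p_r$ on $[t-\tau,t]$. Then $\delta_r\le h$ and $\varepsilon_r\le\eta h$. Put $N=\sum_rm_r\delta_r^2$ and $N'=\sum_rm_r'\varepsilon_r^2$.

**Lemma 3 (Delay).** *For $t\ge0$, we have $N+N'\le2h^2\bar\Psi$ and $E+\eta E'\le\bar\Psi/20$.*

*Proof.* Over the window, the logarithms of $g_r$, $a_r$, $p_rv_r$ and $p_r\nu_r$ change by at most $6h$, $\alpha h$, $2h$ and $2h$, respectively. So $m_r$ and $m_r'$ change by factors less than $2$. Cauchy–Schwarz gives $\delta_r^2\le\kappa^2\tau\int_{t-\tau}^t\hat\sigma_r^2$, and similarly for $\varepsilon_r$ with $\kappa'$. This proves the first claim.

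*Errors in the messages.* We use the following fact. Suppose positive numbers $y_i$ have errors at most $\xi_i\le1/6$ in their logarithms. Then the logarithm of their sum has error at most $1.1\sum_iy_i\xi_i/\sum_iy_i$. The upper estimate follows from $e^\xi-1\le1.1\xi$, and the lower one from Jensen's inequality. By (9), every logarithmic error below is less than $1/6$.

Define the weighted averages

$$
X_l=\sum_{j:l\in j}\frac{R_j}{d_lx_l}\delta_j,\qquad Z_s=\sum_{l\in s}\frac{\phi(x_l)}{z_s}X_l .
$$

Any delayed copy of $x_l$ has logarithmic error at most $1.1X_l$. The error is then at most $2.2X_l$ for $\phi(x_l)$ and $\phi'(x_l)$, at most $2.42Z_s$ for $z_s$, and at most $2.42Z_s+\varepsilon_s$ for $q_s$.

For $l\in r\cap s$, let $c_{rls}=R_rq_s\phi'(x_l)/d_l$, so that $\sum_{l,s}c_{rls}=g_r$. The ratios compared in (5) and (6) have logarithmic errors at most

$$
\xi_r=\alpha\delta_r+\sum_{l,s}\frac{c_{rls}}{g_r}(3X_l+3Z_s+2\varepsilon_s),\qquad \xi_r'=1.21Z_r+\varepsilon_r .
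$$

*Summing the errors.* Jensen's inequality gives

$$
\sum_{r,l,s}c_{rls}X_l^2=\sum_l\lambda_ld_lx_lX_l^2\le\sum_jg_j\delta_j^2\le N .
$$

Since $\sum_rc_{rls}=q_sx_l\phi'(x_l)\ge q_s\phi(x_l)$, it also gives

$$
\sum_sp_sv_sZ_s^2\le\sum_s\sum_{l\in s}q_s\phi(x_l)X_l^2\le N.\tag{16}
$$

Next, $\sum_{r,l}c_{rls}\le2p_sv_s$. Hence $\sum c_{rls}Z_s^2\le2N$ and $\sum c_{rls}\varepsilon_s^2\le2N'$. By the Jensen and Minkowski inequalities,

$$
\Big(\sum_rg_r\xi_r^2\Big)^{1/2}\le(\alpha+7.3)\sqrt N+\sqrt{8N'},\qquad
\Big(\sum_rp_rv_r\xi_r'^2\Big)^{1/2}\le1.21\sqrt N+\sqrt{N'}.
$$

*Errors in the comparisons.* Let $k=x/y$ and $|\log(\hat k/k)|\le\xi\le1/6$. Then $|\hat k-k|/(\hat k+2)\le(e^\xi-1)k/(k+2)$. Using $\sigma(k,1)=1-3/(k+2)$ and $(k+2)^3\ge27k$, we obtain

$$
(x+2y)\big(\sigma(\hat k,1)-\sigma(k,1)\big)^2\le\frac{9kx}{(k+2)^3}(e^\xi-1)^2\le\frac{x\xi^2}2 .
$$

Therefore $E\le(\alpha+7.3)^2N+8N'$ and $E'\le2N+N'$. By (9) and the first claim,

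$$
E+\eta E'\le(\alpha+8)^2(N+N')\le\frac{2(\alpha+8)^2}{100(\alpha+5)^2}\bar\Psi\le\frac{\bar\Psi}{20}.\qquad\blacksquare
$$

Our Lyapunov function is the sum of two nonnegative gaps,

$$
V=(\mathcal D-\mathcal A)+(\mathcal D-U^*).
$$

**Lemma 4 (Dissipation).** *For $0\le t_0\le t_1$,*

$$
V(t_1)+\frac\kappa{10}\int_{t_0}^{t_1}\Phi\le V(t_0)+\frac\kappa{40}\int_{t_0-\tau}^{t_0}\Psi.\tag{17}
$$

*Proof.* The derivatives in Appendix B give, almost everywhere,

$$
\frac{\dot V}\kappa=-\sum_rm_r\sigma_r\hat\sigma_r-\eta\sum_rm_r'\sigma_r'\hat\sigma_r'+2\eta\sum_rp_r(v_r-v_r^\circ)\hat\sigma_r' .
$$

The first two sums equal $(S+\hat S-E)/2$ and $(S'+\hat S'-E')/2$.

For the third, write $\Delta=\Delta(v_r,v_r^\circ)$. Checking the two orders of $v_r$ and $v_r^\circ$ shows that $|v_r-v_r^\circ|\le\Delta+\sqrt{v_r\Delta}$. Since $|\hat\sigma_r'|\le1$,

$$
2|v_r-v_r^\circ||\hat\sigma_r'|\le6\Delta+\tfrac14v_r\hat\sigma_r'^2 .
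$$

By Lemma 2, the third term is at most $\eta(144S+\hat S'/4)$. As $1/2-144\eta>1/8$, Lemma 3 gives

$$
\dot V/\kappa\le-\Phi/8+\bar\Psi/40 .
$$

Integrate, using $\int_{t_0}^{t_1}\bar\Psi\le\int_{t_0-\tau}^{t_1}\Psi$ and $\Psi\le\Phi$. ∎

In the rest of this subsection, $\lesssim$ hides constants that depend on the network, $\kappa$, $\tau$ and the compact set under consideration.

**Lemma 5 (Error bound).** *On every compact set of positive states, $V\lesssim S+S'$.*

*Proof.* The maximizers $\vec\rho^{\,\circ}$ also range over a compact set. Strong concavity gives $\mathcal D-\mathcal A\lesssim\|\nabla_\rho\mathcal A\|^2\lesssim S$.

For the dual gap, let $\vec p^{\,*}$ be the point of $P^*$ nearest to $\vec p$. Let $\vec k=\vec\nu(\vec p)-\vec v^{\,\circ}=\gamma\nabla\mathcal D(\vec p)$. The point $\vec\rho^{\,\circ}$ maximizes $\mathcal A$ at $\vec p$, and $\vec\rho^{\,*}$ maximizes it at $\vec p^{\,*}$. Adding the two optimality inequalities, with strong concavity, gives

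$$
\|\vec\rho^{\,\circ}-\vec\rho^{\,*}\|^2\lesssim(\vec p-\vec p^{\,*})\cdot(\vec v^{\,*}-\vec v^{\,\circ}).
$$

Each $\nu_r$ is nondecreasing and locally Lipschitz, with $\nu_r(p_r^*)=v_r^*$. Hence $\|\vec\nu-\vec v^{\,*}\|^2\lesssim(\vec p-\vec p^{\,*})\cdot(\vec\nu-\vec v^{\,*})$. Adding these estimates,

$$
\|\vec\rho^{\,\circ}-\vec\rho^{\,*}\|^2+\|\vec\nu-\vec v^{\,*}\|^2\lesssim(\vec p-\vec p^{\,*})\cdot\vec k.\tag{18}
$$

Hoffman's theorem [13] states that the distance from a point to the solution set of a fixed, consistent, finite system of linear equations and inequalities is at most a constant times the point's total violation of that system. Apply it to (11) at $\vec R^*$.

Since $\sum_sp_se_{sr}^\circ=a_r^\circ$, the first equations are violated by $O(\|\vec\rho^{\,\circ}-\vec\rho^{\,*}\|)$. The condition on $p_r$ is violated by $O(|\nu_r-v_r^*|)$, as three cases show:

- If $p_r\le\psi_r(b_r)$, then $p_r=\psi_r(\nu_r^{1/\gamma})$, and $\psi_r$ is locally Lipschitz.
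- If $p_r>\psi_r(b_r)$ and $z_r^*=b_r$, there is no violation.
- If $p_r>\psi_r(b_r)$ and $z_r^*<b_r$, the violation is bounded, and $\nu_r-v_r^*=b_r^\gamma-v_r^*$ is a fixed positive number.

Thus $\|\vec p-\vec p^{\,*}\|^2$ is at most a constant times the left side of (18), so $\|\vec p-\vec p^{\,*}\|\lesssim\|\vec k\|$. Convexity of $\mathcal D$ and Lemma 2 now give

$$
\mathcal D-U^*\le\frac{(\vec p-\vec p^{\,*})\cdot\vec k}\gamma\lesssim\|\vec k\|^2\lesssim\|\vec\nu-\vec v\|^2+\|\vec v-\vec v^{\,\circ}\|^2\lesssim S'+S.\qquad\blacksquare
$$

*Proof of Theorem III.2.* Part 1 is Lemma 1. By (17), $V$ is bounded along the trajectory. We first show that the state stays in a compact set of positive states. Each bound below is uniform over initial histories in a compact set and over delay patterns.

1. *Prices are bounded above.* Fix positive rates $\vec R^1$ with $z_r(\vec R^1)<b_r$ for all $r$. Then
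$$U^*+V\ge\mathcal A(\vec R^1,\vec p)\ge\text{const}+\sum_rp_r\big(b_r^\gamma-v_r(\vec R^1)\big)/\gamma.$$
2. *Rates are bounded below.* Because $2\gamma/\log3<1$, the function $\phi^\gamma$ is uniformly continuous on $[0,\infty)$. Raising $R_r$ by $1$ therefore raises each $v_s$ by a bounded amount. It raises $\mathcal A$ by at most $V$. So $u_r(1)-u_r(R_r)$ is bounded above.
3. *Prices are bounded below.* By step 2, the delayed values of $z_r$ are bounded away from zero. Since $\nu_r(p)\to0$, rule (6) increases $p_r$ whenever it is below a fixed threshold. In any other slot, $\log p_r$ falls by at most $\kappa'$.
4. *Rates are bounded above.* We have $\mathcal A\ge U^*-V$. By step 3, $p_rv_r\gtrsim R_r^\gamma$, whereas $u_r$ grows at most logarithmically.

Let $I(t)=\int_t^\infty\Phi$, which is finite by (17). For $t\ge\tau$, inequality (17) and Lemma 5 give $I(t)\lesssim\Phi(t)+\int_{t-\tau}^t\Phi$. Averaging over $t\in[t_0+\tau,t_0+2\tau]$ yields

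$$
I(t_0+2\tau)\lesssim I(t_0)-I(t_0+2\tau),\qquad t_0\ge0 .
$$

Hence $I(t)\lesssim I(0)e^{-2ct}$ for some $c>0$.

Suppose the history lies within $\delta$ of an equilibrium. Then $S+S'\lesssim\delta^2$ at time $0$. Its increments per slot are at most $2\delta$, so $\Psi\lesssim\delta^2$ on $[-\tau,0)$. By (17) and Lemma 5, $I(0)\lesssim\delta^2$.

The state moves by $O(\sqrt{I(t)})=O(\delta e^{-ct})$ in slot $t$. Summing these increments proves convergence and, after decreasing $c$, the bound in part 3. Since $S+S'$ is continuous and integrable, it vanishes at the limit, which is therefore an equilibrium. Finally, (3) gives $\vec w(t)\to\vec w^*$. ∎

### E. Convergence time

*Proof of Theorem III.3.* Here $\lesssim$ hides constants that depend only on $\gamma$. We may assume $\kappa T\ge M$, since the left side of the claim is at most $1$.

*Total dissipation.* Monotonicity of each $v_s$ gives

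$$\mathcal A(\vec R(0),\vec p(0))\ge\mathcal A(\vec R^*,\vec p(0))-Ma\ge U^*-Ma.$$

Also $\Gamma_r$ is increasing, and $e^{-M}v_s(\vec R)\ge v_s(e^{-M/\gamma}\vec R)$ because $\phi$ has elasticity at least $1$. Rescaling the rates in the definition of $\mathcal D$ gives $\mathcal D(\vec p(0))\le U^*+Ma/\gamma$. Thus $V(0)\lesssim Ma$. The history is constant, so Lemmas 3 and 4 give

$$
\int_0^\infty(\Phi+N+N')\lesssim Ma/\kappa.\tag{19}
$$

Let $\bar m=\sum_r(m_r+m_r')$. For $x,y>0$, either $x+2y\le5\min\{x,y\}$ or $|\sigma(x,y)|\ge1/5$. Together with $\sum_rp_rv_r\le\sum_rg_r$, this gives $\bar m\lesssim a+S+S'$. Hence $\int_0^T\bar m\lesssim aT$.

*An entropy potential.* Define

$$
J=\sum_sv_s^*\Big(p_s-p_s^*-p_s^*\log\frac{p_s}{p_s^*}\Big)\ge0 .
$$

By (10), $J(0)\le Ma$. Moreover $\dot J=\kappa'\sum_s(p_s-p_s^*)v_s^*\hat\sigma_s'$. Write $\hat\sigma_s'=\sigma(\hat v_s,\nu_s(\hat p_s))$, where hats mark the values used in (6). We claim that

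$$
(p_s-p_s^*)v_s^*\hat\sigma_s'\le(p_s-p_s^*)v_s^*\sigma(\hat v_s,v_s^*)+2p_s\nu_s\varepsilon_s.\tag{20}
$$

If $p_s$ and $\hat p_s$ lie on the same side of $p_s^*$, monotonicity proves this without the last term. Otherwise $|\log(p_s/p_s^*)|\le\varepsilon_s$ and $v_s^*\le e^{\varepsilon_s}\nu_s$. Two values of $\sigma$ differ by less than $3/2$, so (20) follows again.

Put $\omega_r=\rho_r/\rho_r^*$. We have $3y\,\sigma(x,y)\le x-y$, and the proof of Lemma 3 gives $\hat v_s\le v_s(1+2Z_s)$. Convexity at $\vec\rho$ and (10) then yield

$$
3\sum_sp_sv_s^*\sigma(\hat v_s,v_s^*)\le\sum_rg_r\Big(1-\frac1{\omega_r}\Big)+2\sum_sp_sv_sZ_s.\tag{21}
$$

Next let $\omega_r^-=\omega_re^{-\gamma\delta_r}$. Monotonicity and convexity at $\vec\rho^{\,*}$ give

$$
\frac{\hat v_s}{v_s^*}-1\ge\sum_r\frac{e_{sr}^*}{2v_s^*}\cdot2(\omega_r^--1).
$$

The weights sum to at most $1$. The function $y\mapsto3y/(3+y)$ is increasing and concave on $(-3,\infty)$, vanishes at $0$, and equals $3\sigma(1+y,1)$ for $y>-1$. With $\chi(\omega)=3(\omega-1)/(2\omega+1)$, Jensen's inequality and (11) give

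$$
3\sum_sp_s^*v_s^*\sigma(\hat v_s,v_s^*)\ge\sum_ra_r\chi(\omega_r^-)\ge\sum_ra_r\big(\chi(\omega_r)-\delta_r\big).\tag{22}
$$

The last step uses $\omega\chi'(\omega)\le9/8$ and $\gamma\le1/2$.

*Extracting the rate error.* Let $\vartheta=1-\min\{\omega,1/\omega\}$ and $Y=(\omega-1)/\max\{\omega,1/4\}$. Then $1-1/\omega\le Y$ and $|Y|\le4$. Also $\chi(\omega)-Y\ge\vartheta^2/3$. Indeed, the difference equals $(\omega-1)^2/(\omega(2\omega+1))$ for $\omega\ge1/4$, and it is at least $\vartheta$ otherwise. Hence

$$
g_r\Big(1-\frac1{\omega_r}\Big)-a_r\chi(\omega_r)\le4|g_r-a_r|-\frac{a_r\vartheta_r^2}3 .
$$

Combine this with (20)–(22). Applying Cauchy–Schwarz and (16) to the error terms gives

$$
\frac{3\dot J}{\kappa'}+\frac13\sum_ra_r\vartheta_r^2\lesssim\sqrt{\bar m\,(S+N+N')}.
$$

Integrate over $[0,T]$ and use (19):

$$
\int_0^T\sum_ra_r\vartheta_r^2\lesssim\frac{Ma}\kappa+a\sqrt{\frac{TM}\kappa}\lesssim a\sqrt{\frac{TM}\kappa}.
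$$

Finally, $\vartheta_r\ge(1-e^{-\gamma})\min\{1,|\log(R_r/R_r^*)|\}$. Within one slot this minimum changes by at most $\kappa|\hat\sigma_r|$. Passing from the integral to the sum over slots therefore costs a factor of $2$ and an additive term $2\kappa^2\int_0^T\hat S\lesssim\kappa Ma$. Dividing by $aT$ proves the theorem. ∎
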